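\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{situation}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dv}{\operatorname{div}}

\title[Sums of squares and stable irrationality]
{Sums of squares and semi-algebraically connected varieties
that are not stably rational}
\author{Claude}
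\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliot-Th\'el\`ene, Pirutka and Scavia proved that, over the real
Puiseux series, semi-algebraic connectedness does not imply
$CH_0$-triviality for smooth intersections of two quadrics, cubic
threefolds, quadric bundles or conic bundles. We give one short proof for
all their examples. It rests on Weil reciprocity and on identities between
sums of squares, and uses neither resolution of singularities nor
unramified cohomology. For the first three classes it gives examples of
dimension $2^m-1$ for every $m\geq 2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over $\R$. If $X$ is stably
rational, then $X(\R)$ is connected. Comessatti \cite{Com} proved the
converse for geometrically rational surfaces. Over any real closed field
the same question makes sense for semi-algebraic connectedness.
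Colliot-Th\'el\`ene, Pirutka and Scavia \cite{CPS} showed that the
converse fails for several classical families over the field
\[R=\textstyle\bigcup_{N\geq1}\R(\!(t^{1/N})\!)\]
of real Puiseux series. This note proves their theorem in the following
form.

\begin{mainthm}
Let $n\geq2$ be a power of $2$. Each of the classes below contains a smooth
projective $R$-variety $X$ such that $X(R)$ is semi-algebraically connected
and $X$ is not $CH_0$-trivial, hence is neither stably nor retract
rational:
\begin{enumerate}
\item[(i)] intersections of two quadrics in $\P^{2n+1}_R$
(Theorem \ref{thm-quadrics});
\item[(ii)] cubic hypersurfaces in $\P^{2n}_R$ (Theorem \ref{thm-cubic});
\item[(iii)] quadric bundles of relative dimension $2n-2$ over $\P^1_R$
with integral geometric fibres (Theorem \ref{thm-bundle});
\item[(iv)] geometrically rational conic bundles over $\P^2_R$
(Theorem \ref{thm-conic}).
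\end{enumerate}
\end{mainthm}

The examples of \cite{CPS} are (i) and (iii) for $n=2,4$, (ii) for $n=2$,
and (iv). We treat the same families, with arbitrary deformation terms.

The closest earlier results are the following.
\begin{enumerate}
\item Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW} showed
that a smooth intersection of two quadrics in $\P^5$ is irrational if it
has no line over the ground field. This does not decide stable rationality.
\item Colliot-Th\'el\`ene and Pirutka \cite{CP24} found real threefolds
with connected real locus and a nonconstant unramified Brauer class.
Benoist and Pirutka \cite{BP} used specialization over $R$ to disprove
$CH_0$-triviality for certain quadric surface bundles.
\item The proof in \cite{CPS} degenerates $X$ to a singular real variety
$Y$. It pairs zero-cycles with unramified cohomology on a resolution of
$Y$, and then compares the Chow groups of $Y$ and of the resolution. In
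dimension $7$ it needs a second criterion, proved with higher Chow groups,
as well as explicit resolutions and Arason's theorem on $H^3$.
Connectedness is deduced from the Nash triviality theorem of Coste and
Shiota, or from real \'etale cohomology. (This description and all
numbering refer to the arXiv version.)
\item Engel, de Gaay Fortman and Schreieder \cite{EGS} have since proved
that a very general complex cubic threefold is not $CH_0$-trivial. This
much deeper theorem yields cubic threefold examples over $\R$ itself. It
does not bear on (i), (iii) and (iv), which are geometrically rational.
\item A recent preprint of Colliot-Th\'el\`ene and Scavia \cite{CS}
concerns real fibrations in ``almost Pfister'' quadrics. I have not seen
its text, and I claim no priority for the additional values of $n$.
\end{enumerate}

We keep the degenerations of \cite{CP24,CPS} and the specialization method
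of Voisin \cite{Voi} and Colliot-Th\'el\`ene--Pirutka \cite{CP16}. The
simplification is that the obstruction is written down on the singular
variety $Y$ itself. It is a list of at most four forms whose pairwise
products are visibly sums of $n$ squares. The list assigns to a point of
$Y$ over a field $L$ an element of $L^*$ modulo sums of $n$ squares. Where
all the forms vanish, this quotient group is trivial, so such points need
no study. Weil reciprocity shows that the resulting invariant of
zero-cycles respects rational equivalence (\S\ref{sec-sp}). Connectedness
follows from the ordinary Ehresmann theorem by transfer (\S\ref{sec-conn}).
The examples are checked in \S\ref{sec-ex}. As a complement,
\S\ref{sec-br} recovers the general criterion
\cite[Th\'eor\`eme 3.1]{CPS}. The second criterion of \cite{CPS} is not
needed, and we do not revisit the separate cohomological computations of
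\cite[\S6]{CPS}.

Our invariant is an elementary form of the symbols $(-1,f)$ and
$(-1,-1,f)$ used in \cite{CP24,CPS}, and the ideas behind it are old.
Functions that are locally a unit times a value of a Pfister form were
studied by Colliot-Th\'el\`ene \cite{CT78}; see also Rost \cite{Rost}.
Evaluating such functions on zero-cycles is in the line of \cite{CC,CI}.
The use of a pair of points lifted by Hensel's lemma follows
\cite{CP16,CT19}. Schreieder \cite{Sch} showed how the vanishing of an
obstruction over the singular locus can replace an explicit resolution.

\subsection*{Notation and reminders}
All fields contain $\R$. Connected spaces are nonempty. A proper variety
$X$ over a field $k$ is \emph{$CH_0$-trivial} if
$\deg\colon CH_0(X_F)\to\Z$ is bijective for every field $F\supset k$. A
smooth projective variety that is retract rational, for instance stably
rational, is $CH_0$-trivial \cite[Lemme 1.5]{CP16}.

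Throughout, $n\geq2$ is a power of $2$, and $|x|^2$ is the sum of the
squares of the entries of a vector $x$. For a field $L$, let $D(L)$ be the
set of nonzero sums of $n$ squares in $L$. We use four classical facts.
\begin{enumerate}
\item[(Q1)] (Pfister) $D(L)$ is a subgroup of $L^*$, and an isotropic
Pfister form is hyperbolic \cite[Ch.~X, \S1]{Lam}.
\item[(Q2)] (Norm principle) If $L'/L$ is finite, then
$N_{L'/L}D(L')\subset D(L)$; see \cite[Theorem VII.5.1]{Lam} and (Q1).
\item[(Q3)] (Cassels) $1+x_1^2+\dots+x_n^2\notin D(\R(x_1,\dots,x_n))$
\cite[Ch.~IX, \S2]{Lam}.
\item[(Q4)] (Subform theorem) Let $\rho,\sigma$ be nondegenerate quadratic
forms that represent $1$, with $\dim\sigma\geq3$. If $\rho$ is anisotropic
and becomes hyperbolic over the function field of the projective quadric
$\sigma=0$, then $\sigma$ is a subform of $\rho$ \cite[Theorem X.4.5]{Lam}.
\end{enumerate}
Put $G(L)=L^*/D(L)$. By (Q2), norms induce maps $G(L')\to G(L)$. Call $L$
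\emph{$n$-real} if $|x|^2\neq0$ for all nonzero $x\in L^n$. An isotropic
nondegenerate form represents every element, so
\[G(L)=1\quad\text{if $L$ is not $n$-real.}\]

We also use two standard facts about zero-cycles.
\begin{enumerate}
\item[(Z1)] (Weil reciprocity \cite[\S7.4]{GS}) Let $C$ be a smooth
projective connected curve over a field $E$, and let
$\varphi,\psi\in E(C)^*$. For a closed point $c$ with valuation $v_c$, put
\[\partial_c(\varphi,\psi)=(-1)^{v_c(\varphi)v_c(\psi)}
\bigl(\psi^{v_c(\varphi)}/\varphi^{v_c(\psi)}\bigr)(c)\in E(c)^*.\]
Then $\prod_cN_{E(c)/E}\,\partial_c(\varphi,\psi)=1$.
\item[(Z2)] (Specialization \cite[\S20.3]{Ful}) For a proper scheme over a
discrete valuation ring, there is a homomorphism from $CH_0$ of the generic
fibre to $CH_0$ of the special fibre that sends each rational point to its
reduction.
\end{enumerate}

\section{Semi-algebraic connectedness by transfer}\label{sec-conn}

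\begin{situation}\label{sit}
Let $B\subset\Spec\R[t]$ be an open neighbourhood of $0$ and let
$\pi\colon\cX\to B$ be a projective morphism. Put $Y=\pi^{-1}(0)$ and
$X=\cX\times_B\Spec R$. Let $Y^\circ\subset Y$ be the open set of points at
which $\pi$ is smooth.
\end{situation}

\begin{prop}\label{connected}
In Situation \ref{sit}, suppose that $Y(\R)$ is connected and contained in
$Y^\circ$. Then $X(R)$ is semi-algebraically connected.
\end{prop}

\begin{proof}
The map $\cX(\R)\to B(\R)$ is proper, so the real points at which $\pi$ is
not smooth have closed image. This image misses $0$. Over some real
interval $(-\epsilon,\epsilon)$ the map is therefore a proper submersion of
manifolds. By Ehresmann's theorem, its fibres $\cX_\tau(\R)$ over this
interval are all connected.

Suppose that $X(R)$ is the disjoint union of two nonempty closed
semi-algebraic sets. In formulas defining these sets, replace the
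coefficients by a tuple of variables $c$, and call the resulting sets
$A_c,A'_c$. Consider the sentence
\begin{quote}
there exist $\tau\in(0,\epsilon)$ and $c$ such that $A_c$ and $A'_c$ are
closed, nonempty and disjoint, and their union is the fibre $\cX_\tau$.
\end{quote}
It is a first-order sentence with real parameters, and it holds in $R$,
with $\tau=t$. By the Tarski--Seidenberg principle \cite[\S5.2]{BCR} it
holds in $\R$, a contradiction. The same principle transfers the
nonemptiness of the fibres over $(0,\epsilon)$ from $\R$ to $R$, so
$X(R)\neq\emptyset$.
\end{proof}

\section{The specialization method with sums of squares}\label{sec-sp}

\subsection{Signs and zero-cycles}

\begin{defn}
A \emph{sign} $\chi$ on an $\R$-variety $Y$ is a family of open sets
$U_j\subset Y$ and units $s_j\in\mathcal O(U_j)^*$ with the following
property. For every $n$-real field $L$, every $P\in Y(L)$ lies in some
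$U_j$, and the class $\chi(P)\in G(L)$ of $s_j(P)$ is the same for all such
$j$. If $L$ is not $n$-real, we put $\chi(P)=1$.
\end{defn}

Thus $\chi(P)$ is defined for points over every field, and it is compatible
with field extensions. The name comes from $G(\R)=\{\pm1\}$. The variety
$Y$ may be singular, and the $U_j$ need not cover it.

\begin{lemma}\label{dvr}
Let $K$ be a discretely valued field with uniformizer $\varpi$ and $n$-real
residue field $\kappa$. Every element of $D(K)$ has the form
$\varpi^{2e}r$, where $e\in\Z$ and $r$ is a unit with residue in
$D(\kappa)$.
\end{lemma}

\begin{proof}
Write a nonzero $x\in K^n$ as $\varpi^ex'$, with $x'$ integral and nonzero
modulo $\varpi$. Take $r=|x'|^2$.
\end{proof}

\begin{prop}\label{chow}
Let $\chi$ be a sign on a projective $\R$-variety $Y$. For every field $E$,
the rule $P\mapsto N_{E(P)/E}\,\chi(P)$ on closed points of $Y_E$ defines a
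homomorphism $CH_0(Y_E)\to G(E)$.
\end{prop}

\begin{proof}
Let $C$ be the normalization of an integral closed curve in $Y_E$, and let
$\varphi\in E(C)^*$. Each point $c$ of $C$ gives an $E(c)$-point of $Y$,
and so has a sign $\chi(c)$. By transitivity of norms, the rule sends the
push-forward of $\dv(\varphi)$ to
\[\prod_{c\text{ closed}}N_{E(c)/E}\,\chi(c)^{v_c(\varphi)}.\]
We must show that this product is $1$. Let $\psi\in E(C)^*$ represent the
sign of the generic point of $C$. By (Z1), it suffices to prove that
\[\partial_c(\varphi,\psi)=\chi(c)^{v_c(\varphi)}\quad\text{in }G(E(c))\]
for every closed point $c$.

If $E(c)$ is not $n$-real, the group is trivial. Otherwise $c$ maps into
some $U_j$, and so does the generic point of $C$. Hence
$\psi/s_j\in D(E(C))$. Lemma \ref{dvr} gives $\psi=\varpi^{2e}rs_j$, where
$\varpi$ is a uniformizer at $c$ and $r(c)\in D(E(c))$. Write
$\varphi=\varpi^d\varphi_0$ with $d=v_c(\varphi)$. Then
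\[\partial_c(\varphi,\psi)=s_j(c)^d\,r(c)^d\,\varphi_0(c)^{-2e},\]
whose class is $\chi(c)^d$.
\end{proof}

\begin{thm}\label{specialize}
In Situation \ref{sit}, suppose that there are a sign $\chi$ on $Y$, a
field $E$ and points $P,Q\in Y^\circ(E)$ with $\chi(P)\neq\chi(Q)$. Then
$X$ is not $CH_0$-trivial.
\end{thm}

\begin{proof}
By Proposition \ref{chow}, $P$ and $Q$ are not rationally equivalent on
$Y_E$. By Hensel's lemma they lift to sections of $\cX$ over $E[\![t]\!]$.
By (Z2) over $E[\![t^{1/N}]\!]$, the lifts are not rationally equivalent
over $E(\!(t^{1/N})\!)$, for any $N$. A rational equivalence involves only
finitely many coefficients, so they remain inequivalent over
$F=\bigcup_NE(\!(t^{1/N})\!)$. This field contains $R$, and the difference
of the lifts is a nonzero class of degree $0$ in $CH_0(X_F)$.
\end{proof}

In the examples, signs come from forms $s_1,\dots,s_l$ of even degree or
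bidegree, that is, sections of squares of line bundles on $Y$. Suppose
that, at every point of $Y$ over an $n$-real field,
\begin{enumerate}
\item[(S1)] each product $s_js_k$ is a sum of $n$ squares, possibly zero;
\item[(S2)] the $s_j$ do not all vanish.
\end{enumerate}
On $\{s_j\neq0\}$, divide $s_j$ by the squares of local generators of the
relevant line bundle. The resulting units form a sign, and $\chi(P)$ is the
class of any nonzero $s_j(P)$.

\subsection{The affine model}
Let $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_n)$ and $K=\R(x)$. Call two
polynomials $f,g\in\R[x]$ an \emph{admissible pair} if neither lies in
$D(K)$ and there is a real point at which both are positive. Consider
\[V_{f,g}=\{\,|y|^2=f(x)g(x)\neq0\,\}\subset\A^{2n}_\R .\]
This variety is smooth and integral, of dimension $2n-1$. The pair
$(x_1,1+|x|^2)$ is admissible, because $x_1$ changes sign and because of
(Q3). For this pair we write simply
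\begin{equation}\label{V}
V=\{\,|y|^2=x_1(1+|x|^2)\neq0\,\}.
\end{equation}

\begin{lemma}\label{nontrivial}
If $(f,g)$ is admissible and $E=\R(V_{f,g})$, then $f\notin D(E)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the form $\langle1,\dots,1\rangle$ of rank $n$ over $K$.
The Pfister form $\rho=\theta\perp(-f)\theta$ is anisotropic, since
$f\notin D(K)$. The field $E$ is the function field of the quadric defined
by $\sigma=\theta\perp\langle-fg\rangle$. If $f\in D(E)$, then $\rho_E$ is
isotropic, hence hyperbolic, and (Q4) makes $\sigma$ a subform of $\rho$.
By Witt cancellation, $(-f)\theta$ represents $-fg$. So $g\in D(K)$, a
contradiction.
\end{proof}

\section{Semi-algebraically connected varieties over the Puiseux series
that are not stably rational}\label{sec-ex}

\begin{thm}\label{generator}
Let $W$ be a smooth projective $\R$-variety of dimension $2n-1+c$. Let
$Y\subset W$ be the zero scheme of $c$ sections $h_1,\dots,h_c$ of line
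bundles. Suppose that:
\begin{enumerate}
\item[(a)] $Y$ is smooth of dimension $2n-1$ at its real points, and
$Y(\R)$ is connected;
\item[(b)] for some admissible pair $(f,g)$, the scheme $Y$ contains
$V_{f,g}$ as an open subscheme and has a sign that is given by $f$ on
$V_{f,g}$.
\end{enumerate}
Let $h'_1,\dots,h'_c$ be any sections of the same line bundles, and put
\[X=\{h_1+th'_1=\dots=h_c+th'_c=0\}\subset W_R.\]
Then $X(R)$ is semi-algebraically connected and $X$ is not $CH_0$-trivial.
If the $h'_i$ define a smooth subscheme of codimension $c$, then $X$ is
smooth of codimension $c$.
\end{thm}

\begin{proof}
The equations of $X$ define a family $\cX\subset W\times\A^1_\R$ as in
Situation \ref{sit}. By the Jacobian criterion, $Y^\circ$ contains $Y(\R)$
and $V_{f,g}$. Proposition \ref{connected} gives connectedness.

Let $E=\R(V_{f,g})$, let $P\in V_{f,g}(E)$ be the generic point, and let
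$Q$ be a real point of $V_{f,g}$ with $f(Q)>0$. Then $\chi(Q)=1$, while
$\chi(P)\neq1$ by Lemma \ref{nontrivial}. So Theorem \ref{specialize}
applies.

Finally, being smooth of codimension $c$ is an open condition on the
equations. If it holds at $t=\infty$, it holds at the generic point of the
$t$-line.
\end{proof}

\subsection{Intersections of two quadrics}
In $\P^{2n+1}_\R$, with coordinates $(x,y,a,b)$, let $Y$ be defined by
\[|x|^2=ab,\qquad |y|^2=x_1(a+b).\]

\begin{lemma}
This $Y$ satisfies (a) and (b) of Theorem \ref{generator}.
\end{lemma}

\begin{proof}
(a) If $a+b=0$, then $|x|^2+a^2=|y|^2=0$, which is impossible at a real
point. On the chart $a+b=2$, put $a=1+z$, $b=1-z$ and eliminate
$x_1=|y|^2/2$. The chart becomes the hypersurface
\[\tfrac14|y|^4+x_2^2+\dots+x_n^2+z^2=1\]
in $\A^{2n}_\R$. Along each open real ray from the origin, the left side
increases from $0$ to $\infty$ with positive derivative. So the real points
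are smooth and form a sphere of dimension $2n-1$.

(b) Take the four forms
\[ax_1,\qquad bx_1,\qquad a(a+b),\qquad b(a+b).\]
They satisfy (S1), since $ab$ and $x_1(a+b)$ are sums of $n$ squares.
Suppose that they all vanish at a point over an $n$-real field. Then
$a=b=0$ or $x_1=a+b=0$. In the second case $a^2+x_2^2+\dots+x_n^2=0$, so
again $a=b=0$. The equations now give $x=y=0$, which is absurd. This proves
(S2). On the chart $a=1$ we have $b=|x|^2$ and $|y|^2=x_1(1+|x|^2)$. So
this chart contains the variety $V$ of \eqref{V}, and the first form is
$x_1$ there.
\end{proof}

Let $q_1,q_2$ be real quadratic forms defining a smooth complete
intersection in $\P^{2n+1}_\R$. Theorem \ref{generator} gives the following
result, which for $n=2,4$ is \cite[Th\'eor\`emes 3.6, 5.6]{CPS} after a
linear change of coordinates.

\begin{thm}\label{thm-quadrics}
The intersection of two quadrics $X\subset\P^{2n+1}_R$ given by
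\[|x|^2-ab+tq_1=|y|^2-x_1(a+b)+tq_2=0\]
is smooth and not $CH_0$-trivial, and $X(R)$ is semi-algebraically
connected.\qed
\end{thm}

\subsection{Cubic hypersurfaces}
In $\P^{2n}_\R$, with coordinates $(x,y,z)$, let $Y$ be the zero scheme of
\[h=x_1(|x|^2+z^2)-z|y|^2.\]

\begin{lemma}
This $Y$ satisfies (a) and (b) of Theorem \ref{generator}.
\end{lemma}

\begin{proof}
(a) The derivatives $\partial h/\partial x_1=2x_1^2+|x|^2+z^2$ and
$\partial h/\partial z=2x_1z-|y|^2$ have no common zero in $\P^{2n}(\R)$.
For fixed real values of the other coordinates, $h$ is a strictly
increasing monic cubic in $x_1$, so it has exactly one real root.
Forgetting $x_1$ is therefore a continuous bijection
$Y(\R)\to\P^{2n-1}(\R)$. By compactness it is a homeomorphism.

(b) Take $s_1=x_1z$, $s_2=|x|^2+z^2$ and $s_3=|y|^2-x_1z$. On $Y$ we have
\[s_1s_2=z^2|y|^2,\qquad s_1s_3=x_1^2|x|^2,\qquad s_2s_3=|x|^2|y|^2,\]
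which gives (S1). Suppose that $s_1=s_2=s_3=0$ over an $n$-real field.
Since $x_1z=0$, one of the $n+1$ squares in $s_2$ is zero, and hence all
are. Then $s_3=0$ gives $y=0$, which is absurd. This proves (S2). The chart
$z=1$ contains $V$, and $s_1=x_1$ there.
\end{proof}

Let $h'$ be a nonsingular real cubic form. Theorem \ref{generator} gives
the following result, which for $n=2$ is \cite[Th\'eor\`eme 3.9]{CPS}.

\begin{thm}\label{thm-cubic}
The cubic hypersurface $X=\{h+th'=0\}\subset\P^{2n}_R$ is smooth and not
$CH_0$-trivial, and $X(R)$ is semi-algebraically connected.\qed
\end{thm}

\subsection{Quadric bundles over the projective line}
Put $w=(x_2,\dots,x_n)$. Let $W$ be the $\P^{2n-1}$-bundle over $\P^1_\R$
with bihomogeneous coordinates
\[(u,v;w,z,y)\sim(\lambda u,\lambda v;\lambda\mu w,\mu z,\mu y),\]
where $(u,v)\neq0$ and $(w,z,y)\neq0$. Let $Y\subset W$ be the zero scheme
of the form
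\[h=|w|^2+(u^2+v^2)z^2-uv|y|^2,\]
which has bidegree $(2,2)$ in $(\lambda,\mu)$.

\begin{lemma}
This $Y$ satisfies (a) and (b) of Theorem \ref{generator}.
\end{lemma}

\begin{proof}
(a) At a real point, $y\neq0$. If $uv\neq0$, some
$\partial h/\partial y_i$ is nonzero. If $u=0$, then
$\partial h/\partial u=-v|y|^2\neq0$, and the case $v=0$ is symmetric. So
the real points are smooth. They satisfy $uv\geq0$, so we may scale them to
have $|y|^2=1$ and $(u,v)=(\cos\alpha,\sin\alpha)$ with
$0\leq\alpha\leq\pi/2$. The equation becomes
$|w|^2+z^2=\cos\alpha\sin\alpha$, whose solutions $(\alpha,w,z)$ form an
$n$-sphere. Thus $Y(\R)$ is a continuous image of $S^n\times S^{n-1}$.

(b) Put $u'=v|y|^2-uz^2$ and $v'=u|y|^2-vz^2$. On $Y$,
\[uu'=|w|^2+(vz)^2,\qquad vv'=|w|^2+(uz)^2.\]
Both are sums of $n$ squares. So the forms $uv$, $uv'$, $u'v$, $u'v'$,
which have even bidegrees, satisfy (S1). If they all vanish over an
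$n$-real field, we may assume by symmetry that $u=u'=0$. Then $v\neq0$ and
$|y|^2=|w|^2+(vz)^2=0$, so $(w,z,y)=0$, which is absurd. This proves (S2).
The map $(x,y)\mapsto(x_1,1;w,1,y/x_1)$ is an open immersion $V\to Y$,
under which $uv=x_1$.
\end{proof}

Theorem \ref{generator} applies to every form $h'$ of bidegree $(2,2)$. For
$n=2,4$ this covers the families of \cite[Th\'eor\`emes 3.3, 5.3]{CPS}. To
obtain a smooth example for every $n$, take
$h'=|w|^2+p_0z^2+\sum_{i=1}^np_iy_i^2$, where the $p_i(u,v)$ are real
quadratic forms with squarefree product. Then $h+th'$ is diagonal, and by
openness the product of its coefficients is squarefree. So above each
geometric point of $\P^1_R$ at most one coefficient vanishes, and it
vanishes simply. It follows that the total space is smooth and that every
fibre has rank at least $2n-1\geq3$.

\begin{thm}\label{thm-bundle}
For this $h'$, the quadric bundle $X=\{h+th'=0\}$ over $\P^1_R$ has
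integral geometric fibres. The variety $X$ is smooth and not
$CH_0$-trivial, and $X(R)$ is semi-algebraically connected.\qed
\end{thm}

\subsection{Conic bundles over the projective plane}
Here $n=2$. Let $W$ be the $\P^2$-bundle over $\P^2_\R$ with coordinates
\[(x_0,x_1,x_2;y,z)\sim
(\lambda x_0,\lambda x_1,\lambda x_2;\lambda^2\mu y,\mu z).\]
Let $q_1,q_2$ be nonproportional positive definite quadratic forms in
$x_0,x_1,x_2$, and let $Y\subset W$ be defined by $|y|^2=q_1q_2z^2$.

\begin{lemma}
This $Y$ satisfies (a) and (b) of Theorem \ref{generator}.
\end{lemma}

\begin{proof}
At a point over a $2$-real field we have $z\neq0$, since otherwise $y=0$ as
well.

(a) At a real point $q_1q_2z^2>0$, so $y\neq0$ and the point is smooth. The
space $Y(\R)$ is a circle bundle over $\P^2(\R)$.

(b) The forms $q_1,q_2$ satisfy (S1), because $q_1q_2=|y/z|^2$. Their
common zeros in $\P^2_\R$ are finitely many closed points with residue
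field $\C$. No field containing $\C$ is $2$-real, so (S2) holds. Put
$f=q_1(1,x_1,x_2)$ and $g=q_2(1,x_1,x_2)$. Each becomes a positive multiple
of $1+x_1^2+x_2^2$ after an affine change of variables, so the pair is
admissible by (Q3). The chart $x_0=z=1$ contains $V_{f,g}$, and $q_1=f$
there.
\end{proof}

Let $p(x_0,x_1,x_2)$ be a nonsingular real quartic form, and let
$X\subset W_R$ be given by $|y|^2=(q_1q_2+tp)z^2$. A singular point of $X$
would have $y=0$ and would lie over a singular point of the curve
$q_1q_2+tp=0$. That curve is smooth, so $X$ is smooth. Over
$R(\sqrt{-1})$ the form $|y|^2$ splits, and $X$ becomes rational. Theorem
\ref{generator} now gives \cite[Th\'eor\`eme 3.12]{CPS}:

\begin{thm}\label{thm-conic}
The smooth, geometrically rational threefold $X$, a conic bundle over
$\P^2_R$, is not $CH_0$-trivial, and $X(R)$ is semi-algebraically
connected.\qed
\end{thm}

This completes the proof of the theorem stated in the introduction.

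\section{Signs attached to unramified Brauer classes}\label{sec-br}

The general criterion \cite[Th\'eor\`eme 3.1]{CPS} also follows without a
resolution of singularities. It was not used above. We state explicitly the
flatness that its proof in \cite{CPS} also requires.

\begin{cor}
In Situation \ref{sit}, suppose that $\pi$ is flat, that $Y$ is
geometrically integral, that $Y(\R)$ is connected, and that $-1$ is a
square in the residue field of every singular point of $Y$. Suppose that
some class in $\Br_{\mathrm{nr}}(\R(Y)/\R)$ vanishes over $\C(Y)$ and does
not come from $\Br(\R)$. Then $X(R)$ is semi-algebraically connected and
$X$ is not $CH_0$-trivial.
\end{cor}

\begin{proof}
Take $n=2$ and $E=\R(Y)$. By flatness, $Y^\circ$ is the smooth locus of
$Y$. It contains every point over a $2$-real field, so Proposition
\ref{connected} applies.

The given class is split by $E(\sqrt{-1})$, so it is a quaternion class
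$(-1,f)$. As it is not constant, $\pm f\notin D(E)$. As it is unramified,
each prime divisor of $Y^\circ$ along which $f$ has odd order splits in two
over $\C$. Hence $\dv(f)=\Delta+\overline\Delta$ for some divisor $\Delta$
on $Y^\circ_\C$. A divisor on a smooth quasi-projective variety is
principal near any finite set of points. So $Y^\circ$ is covered by open
sets $U_j$ such that $\Delta=\dv(r_j)$ on $U_{j,\C}$, and
$s_j=f/(r_j\overline{r_j})$ is a unit on $U_j$.

For $P\in U_j\cap U_k$, the unit $s_j/s_k$ of the regular local ring
$\mathcal O_{Y,P}$ lies in $D(E)$. A unit of a discrete valuation ring that
is a sum of two squares in the fraction field reduces to a sum of two
squares. This is Lemma \ref{dvr} if the residue field is $2$-real, and is
automatic otherwise. Applying it successively along a regular system of
parameters, we find that $(s_j/s_k)(P)$ is a sum of two squares. So the
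$s_j$ form a sign. Its value is the class of $f$ at the generic point and
$\pm1$ at a real point. Theorem \ref{specialize} concludes the proof.
\end{proof}

\end{document}
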